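\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
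\DeclareMathOperator{\re}{Re}

\title[Strongly non-oscillatory trajectories]{Strongly non-oscillatory trajectories at nondegenerate irregular singular points are o-minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be a family of solutions, tending to $0$, of real analytic systems $x^{q+1}y'=\Theta(x,y)$ with invertible linear part, in arbitrary dimensions. We prove that the expansion of $\R_{\an}$ by $\FF$ is o-minimal if and only if every finite tuple of polynomial reparametrizations of members of $\FF$ is subanalytically non-oscillatory. In particular, the whole integral pencil of such a system is o-minimal if and only if no two of its trajectories oscillate about each other. We also construct an o-minimal trajectory in $\R^4$ that is incompatible with every trajectory of an interlaced pencil in $\R^3$.
\end{abstract}

\maketitle

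\section{Introduction}

We study systems of differential equations
\begin{equation}\label{sys}
x^{q+1}y'=\Theta(x,y),\qquad y\in\R^n,
\end{equation}
where $q,n\ge1$ are arbitrary, $\Theta$ is real analytic near $0$ and $\Theta(0)=0$. A \textbf{solution at $0$} is a solution $h:(0,\epsilon]\to\R^n$ that tends to $0$ with $x$. Its graph is a trajectory of the vector field $\eta=x^{q+1}\partial_x+\Theta\cdot\partial_y$.

The system is \textbf{nondegenerate} if $A_0:=\partial_y\Theta(0)$ is invertible. It then has a unique formal solution without constant term, and the solutions asymptotic to it form its \textbf{integral pencil}. Any analytic vector field with an isolated singular point at which $0$ is a simple eigenvalue takes this form along its formal center curve, after finitely many blowings-up and division by a unit. We ask:
\begin{itemize}
\item[(a)] Which solutions at $0$ generate an o-minimal expansion of $\R_{\an}$?
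\item[(b)] Which of them can be defined together in one o-minimal structure?
\end{itemize}

Several sufficient conditions are known. For $n=1$, all solutions belong to the pfaffian closure of $\R_{\an}$ \cite{Spe}. Multisums in the real direction are o-minimal by van den Dries and Speissegger \cite{DS}. Rolin, Sanz and Sch\"afke \cite{RSS} prove o-minimality for \emph{strongly quasi-analytic} solutions. They verify this condition when the eigenvalues of $A_0$ have distinct arguments and enough Stokes coefficients are nonzero, by way of a transcendence property of the formal solution called SAT.

For $n=2$, Cano, Moussu and Sanz \cite{CMS} show that a non-oscillatory pencil is either \emph{interlaced} or \emph{separated}. Le Gal, Sanz and Speissegger \cite{LSS} establish SAT for interlaced pencils, so each of their trajectories is o-minimal, although no two are together. They ask what happens for an entire separated pencil, having treated linear systems in \cite{LSS0}.

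In higher dimension, non-oscillation does not suffice: \cite{RSS} gives interlaced solutions $g,h$ such that $(g(x),h(2x))$ is non-oscillatory, while it defines the oscillating function $g-h$. We show that oscillation hidden by polynomial changes of variable is the only obstruction.

Below, \emph{subanalytic} means globally subanalytic. A curve $\gamma:(0,\epsilon]\to\R^m$ is \textbf{non-oscillatory} if, for every subanalytic set $X$, either $\gamma(s)\in X$ for all small $s$ or $\gamma(s)\notin X$ for all small $s$. A polynomial $P\in\R[s]$ is \textbf{positive} if $P(0)=0$ and $P(s)>0$ for small $s>0$. We call a family $\FF$ of solutions at $0$ \textbf{strongly non-oscillatory} if the curve
\begin{equation}\label{test}
s\longmapsto\big(s,h_1(P_1(s)),\dots,h_l(P_l(s))\big)
\end{equation}
is non-oscillatory for all $h_1,\dots,h_l\in\FF$, not necessarily distinct, and all positive polynomials $P_1,\dots,P_l$.
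\medskip

\noindent\textbf{Main Theorem.} \textit{Let $\FF$ be a family of solutions at $0$ of nondegenerate systems \eqref{sys}, where $n$, $q$ and $\Theta$ may vary. Then $\R_{\an,\FF}$ is o-minimal if and only if $\FF$ is strongly non-oscillatory.}
\medskip

There is no hypothesis on resonances, Stokes coefficients or transcendence, and the structure need not be polynomially bounded. A first consequence settles the question about entire pencils for these singular points, in every dimension.

\begin{corollary}\label{pencil}
For the integral pencil $\II$ of a nondegenerate system, the following are equivalent:
\begin{enumerate}
\item $\R_{\an,\II}$ is o-minimal;
\item for all $g,h\in\II$, each component of $g-h$ has constant sign near $0$;
\item all flat exponentials of the linearized system (see Section \ref{hardy}) are real.
\end{enumerate}
The union of all pencils with these properties and of any one strongly non-oscillatory family as in the Main Theorem generates an o-minimal structure.
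\end{corollary}

Interlaced pencils behave very differently, as the next application of the Main Theorem shows.

\begin{theorem}\label{examples}
\begin{enumerate}
\item There are a trajectory $\Gamma$ of a polynomial vector field on $\R^4$ and an interlaced, non-oscillatory pencil $\II$ of a polynomial vector field on $\R^3$ with the following properties. The structure $\RR=\R_{\an,\Gamma}$ is o-minimal, and some trajectory of $\II$ is non-oscillatory with respect to all sets definable in $\RR$. However, no trajectory of $\II$ is definable in any o-minimal expansion of $\RR$.
\item There is a family $(h_\beta)_{\beta>1}$ of solutions at $0$ of nondegenerate polynomial systems with $n=6$ such that $\R_{\an,h_\beta}$ is o-minimal if and only if $\log_2\beta$ is irrational. No bound on the number $l$ in \eqref{test} suffices to test o-minimality in this family.
\end{enumerate}
\end{theorem}

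By (1), the theorem of \cite{LSS} fails over a general o-minimal structure. Also, unlike Hardy fields \cite{ADH}, o-minimal structures cannot always be enlarged to contain a solution of a given second order linear equation. We do not know whether the Main Theorem holds for degenerate systems, and we do not address model completeness.

Here is the plan of the proof. In Section \ref{reduction}, a theorem of Lion reduces o-minimality to moving a nonstandard point of a product of trajectories to the origin inside a given subanalytic set. In Section \ref{hardy}, we show that a formal solution can be realized inside any maximal Hardy field closed under subanalytic functions. This takes the place of summability, and it is how the hypothesis is used: it lets us expand each $h_j$ in \emph{real} exponentials (Section \ref{expansion}). The coefficients must be chosen anew for each nonstandard point. We then construct the motion one exponential scale at a time (Sections \ref{reduced}--\ref{assembly}).

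The valuation-theoretic analysis of nonstandard regular solutions goes back to Wilkie \cite{Wil}, and it is combined with Lion's theorem by Chernikov, Kaplan and Padgett \cite{CKP}. Sequences of isolated solutions are also analyzed scale by scale in \cite{OAI}. The use of the local flow to reduce to polynomial reparametrizations comes from \cite{RSS}.

\section{Reduction to finding paths}\label{reduction}

Let $R$ be the ultrapower of $\R$ by a nonprincipal ultrafilter on $\N$. We use the same symbol for a real set or function and its extension to $R$. Subanalytic sets are defined over $\R$ unless parameters are mentioned. A \textbf{path} is an internal continuous map on $[0,\infty)$, that is, the class of a sequence of ordinary paths; arguments about it are applied to almost every term of the sequence.

Given $l$ systems \eqref{sys}, degenerate or not, their vector fields $\eta_1,\dots,\eta_l$ commute on the product space. Their joint flow
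$$\Fl(p,\epsilon):=\exp(\epsilon_1\eta_1+\dots+\epsilon_l\eta_l)(p)$$
is analytic near $(0,0)$, and we always work in a small box on which it is subanalytic. A \textbf{leaf} is a product of graphs of solutions, one for each system; the coordinates $x_1,\dots,x_l$ are its \textbf{times}. Unless stated otherwise, these are solutions at $0$, and a \emph{point} of a leaf is an infinitesimal point over $R$. The \textbf{neighbors} of a point $p$ are the points $\Fl(p,\epsilon)$ with $\epsilon$ infinitesimal.

\begin{definition}
A point $p$ of a leaf $\LL$ \textbf{escapes} if, for every subanalytic $X\ni p$, there is a path in $X\cap\LL$ that starts at $p$ and tends to $0$.
\end{definition}

\begin{remark}\label{free}
Suppose that $p$ escapes, and let $a\in R^k$ and $X\ni(p,a)$ be subanalytic. Then there is a path $(p(s),a(s))$ in $X$, starting at $(p,a)$, with $p(s)\in\LL$ tending to $0$. Indeed, we may assume that $X$ is a cell, and a cell has a continuous section over its projection through any of its points. Taking $a=\epsilon$, we see that all neighbors of $p$ escape.
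\end{remark}

\begin{fact}[Lion \cite{Lion}]\label{lion}
For $m\in\N$, let $\mathfrak F_m$ be an algebra of smooth functions on $\R^m$ containing the affine functions. Assume that this family is closed under partial derivatives, composition with affine maps and reciprocals of nowhere vanishing functions. If every map $\R^m\to\R^m$ with components in $\mathfrak F_m$ has finitely many regular zeros, then the family generates an o-minimal structure.
\end{fact}

The ``only if'' part of the Main Theorem is clear. The ``if'' part follows from:

\begin{theorem}\label{escape}
Let $\FF$ be a strongly non-oscillatory family as in the Main Theorem, and let $h_1,\dots,h_l\in\FF$. Then every point of the product of their graphs escapes.
\end{theorem}

\begin{proof}[Proof of the Main Theorem from Theorem \ref{escape}]
Let $\mathfrak F_m$ consist of the functions
$$G\big(w,h_1(\kappa_1(w)),\dots,h_l(\kappa_l(w))\big),$$
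where $h_j\in\FF$, each $\kappa_j$ is an analytic and subanalytic map from $\R^m$ to the domain of $h_j$, and $G$ is subanalytic and analytic at all points where it is evaluated. These algebras have the closure properties of Fact \ref{lion}, and they generate $\R_{\an,\FF}$.

An infinite sequence of regular zeros of a square system gives a nonstandard isolated point of a set $X\cap(\LL\times\R^m)$, with $X$ subanalytic and $\LL$ a product of graphs of members of $\FF$. The factors whose times are not infinitesimal can be absorbed in $X$, since $h_j$ is subanalytic on $[\delta,\epsilon]$ for real $\delta>0$. At least one factor remains, because isolated points of subanalytic sets are standard. Theorem \ref{escape} and Remark \ref{free} now give a nonconstant path through the isolated point, a contradiction.
\end{proof}

\section{Hardy fields}\label{hardy}

In this section and the next, we put $t=1/x$ and work with germs at $+\infty$. Inequalities hold for large $t$, and \textbf{flat} means $O(t^{-N})$ for all $N$. We write $y\sim\hat y$ for an asymptotic expansion and $J_N\hat y$ for the truncation at order $N$. The field $\PP$ of formal real Puiseux series in $1/t$ is an elementary extension of $\R_{\an}$ \cite{DMM}.

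Let $\RR$ be an o-minimal expansion of the real field. An \textbf{$\RR$-Hardy field} is a Hardy field $\HH\ni t$ closed under all functions definable in $\RR$. It is an elementary extension of $\RR$, in which a formula holds if and only if it holds for all large $t$ \cite[Section 5]{DMM}. Thus an $\HH$-definable set $X$ is the germ of a family of real sets $X_t$, and an $\HH$-definable function is jointly $C^2$ in $t$ and its arguments outside a nowhere dense $\HH$-definable set.

A tuple $y$ of germs is \textbf{non-oscillatory over $\HH$} if the truth value of $y(t)\in X_t$ is eventually constant for every such $X$. If, moreover, $y$ solves an $\HH$-definable differential system, then $\HH$ and $y$ generate an $\RR$-Hardy field, by the chain rule.

\begin{fact}[Aschenbrenner, van den Dries and van der Hoeven \cite{ADH}, with {\cite[Section 14.5]{ADHbook}}]\label{adh}
Let $\MM$ be a maximal Hardy field. Every linear differential operator over $\MM[i]$ of positive order is surjective on $\MM[i]$ and is a product of operators of order one.
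\end{fact}

The following is a standard Rolle argument; compare \cite{LMS}.

\begin{lemma}\label{rolle}
Let $(u,v)$ solve a real, possibly inhomogeneous, linear $2\times2$ system over an $\RR$-Hardy field $\HH$. If $u$ is comparable with every element of $\HH$, then $(u,v)$ is non-oscillatory over $\HH$.
\end{lemma}

\begin{proof}
By o-minimality, $u$ is non-oscillatory over $\HH$, and it suffices to show that $\nu=v-\theta(t,u)$ has eventually constant sign for each $\HH$-definable $\theta$. If $u\in\HH$, we may take $\theta$ independent of $u$; otherwise $\theta$ is $C^1$ near $u$. In both cases $\nu'=\alpha(t)\nu+\beta(t,u)$ with $\alpha$ continuous and $\beta$ definable over $\HH$. Hence $\nu\exp(-\int\alpha)$ is eventually constant or strictly monotone.
\end{proof}

For the rest of this section, $\HH$ is maximal among $\R_{\an}$-Hardy fields. By Lemma \ref{rolle} with $u=0$, it is closed under integration and exponentiation. By Fact \ref{adh} and Lemma \ref{rolle},
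\begin{equation}\label{scalar}
w'=\lambda w+b\ \text{ has a solution in $\HH[i]$, for all }\lambda,b\in\HH[i].
\end{equation}

\subsection*{Correcting approximate solutions}
Let $\MM\supseteq\HH$ be a maximal Hardy field, and let $\Delta$ be a nonempty set of positive elements of $\MM$. We write $g=O(\Delta)$ if $g=O(r)$ for every $r\in\Delta$.

\begin{lemma}\label{shadow}
\begin{enumerate}
\item Let $\Lambda$ be a diagonal matrix over $\MM[i]$, and let $B,g$ be continuous with $|B|\le t^{-4}$ and $g=O(\Delta)$. Then $w'=(\Lambda+B)w+g$ has a solution $w=O(t^3\Delta)$.
\item For all $n,d\in\N$ there is $C$ with the following property. Let $A$ be an $n\times n$ matrix over $\HH$ with $|A|\le t^d$. Let $g(t,w)$ be real, continuous and $t^{-C}$-Lipschitz in $w$, with $g(t,0)=O(\Delta)$. Then $w'=Aw+g(t,w)$ has a real solution $w=O(t^C\Delta)$.
\end{enumerate}
\end{lemma}

In (2), it suffices that $g$ be given for $|w|\le t^{C+1}r$, for some $r\in\Delta$: extend it by radial retraction.

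\begin{proof}
(1) Write $\Lambda=\diag(e_j'/e_j)$, so that $\mu_{j,r}:=t^2r/|e_j|\in\MM$. After discarding the elements of $\Delta$ above a suitable $r_0\in\Delta$, each $\mu_{j,r}$ is either bounded for all $r\in\Delta$ or unbounded for all $r\in\Delta$. Put $(Sg)_j:=e_j\int^tg_j/e_j$, where the integral starts at $\infty$ in the first case and at a large $t_0$ in the second.

For large $t$, and large $s$ in the range of integration, we have $\mu_{j,r}(s)\le2\mu_{j,r}(t)$. Choose $t_0$ so that this holds on $[t_0,\infty)$ for $r_0$. Represent any other $r$ by a continuous function that is a constant multiple of $r_0$ on a long initial interval; the inequality then holds on $[t_0,\infty)$ with $4$ in place of $2$. On this interval, therefore, $|g|\le r$ implies $|Sg|\le4t^2r$ in the maximum norm. So $S\sum_k(BS)^k$ is a right inverse of $\partial_t-\Lambda-B$ that does not depend on $r$ and loses at most a factor $t^3$.

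(2) By Fact \ref{adh} and the Gram--Schmidt process, a unitary gauge transformation $U$ over $\MM[i]$ makes $A$ triangular. Since $U'\to0$, the new entries are $O(t^d)$. Rescaling the coordinates by powers of $t$ brings the matrix to the form $\Lambda+B$ of (1). Taking real parts, we get a right inverse $S_A$ of $\partial_t-A$ that loses at most $t^{C-1}$, with $C=C(n,d)$. The map $k\mapsto g(t,S_Ak)$ is a contraction for each of the norms $\sup|k|/r$. Its iterates starting at $0$ converge to a function $k$, and we take $w=S_Ak$.
\end{proof}

\subsection*{Realizing formal solutions}
Let $\hat y\in\R[\![1/t]\!]^n$ be a formal solution of $y'=F(t,y)$, where $F$ is subanalytic and $C^2$ near the point $(t,\hat y)$ over $\PP$. Positive elements of $\PP$ lie between powers of $t$, so $F$ and its first two derivatives are polynomially bounded on some tube $|y-J_N\hat y|\le t^{-N}$. Put $\hat A:=\partial_yF(t,\hat y)$.

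By the Hukuhara--Turrittin theorem \cite{Was}, the system $w'=\hat Aw$ has a formal fundamental matrix
\begin{equation}\label{turrittin}
\hat G\,t^DE,\qquad E=\diag(e_1,\dots,e_n),\quad e_j=t^{\beta_j}\exp Q_j .
\end{equation}
Here $\hat G\in GL_n(\PP[i])$, the constant matrix $D$ is nilpotent and commutes with $E$, and the $Q_j$ are polynomials without constant term in a root of $t$. We call the $e_j$ the \textbf{exponentials} of the linearized system, and put $\Lambda:=E'E^{-1}$. Each $|e_j|$ lies in $\HH$. If $e_j$ is not real, its argument is unbounded, whereas the argument of a nonzero element of $\HH[i]$ converges.

\begin{proposition}\label{realize}
Let $\II$ be the set of solutions $y\sim\hat y$ of $y'=F(t,y)$.
\begin{enumerate}
\item $\II\cap\HH^n$ is nonempty.
\item If all flat exponentials are real, then $\II\subseteq\HH^n$.
\item Otherwise, there are $y,\tilde y\in\II$ such that a component of $y-\tilde y$ changes sign infinitely often.
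\end{enumerate}
\end{proposition}

\begin{proof}
Truncating $\hat G$ in $\hat Gt^D$ gives, for each $N$, a gauge transformation $G\in GL_n(\HH[i])$ that takes every matrix asymptotic to $\hat A$ to $\Lambda+O(t^{-N})$. We have $|G^{\pm1}|\le t^{C_0}$ with $C_0$ independent of $N$. We fix $C\ge C_0+4$. Below, $O(1)$ in an exponent is independent of $N$.

By Borel's lemma, there is a germ asymptotic to $\hat y$ that solves the system up to a flat error. Lemma \ref{shadow}(2), with $A$ a truncation of $\hat A$ and $\Delta=\{t^{-N}:N\in\N\}$, shows that $\II\ne\emptyset$.

If $y\in\II$ and $Ec$ is flat, where $c\in\C^n$, then $y-\re(GEc)$ solves the system up to $O(t^{O(1)-N}|Ec|)$. By the same lemma, there is $\tilde y\in\II$ with
\begin{equation}\label{modify}
\tilde y=y-\re(GEc)+O\big(t^{O(1)-N}|Ec|\big).
\end{equation}
Taking for $c$ a basis vector proves (3). We prove (1) and (2) in three steps.
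\smallskip

\emph{Step 1.} Let $y\in\II$ and $a\in\HH^n$, with $y-a$ flat and nonzero. We claim that, for large $N$, there are $w\in\HH[i]^n$ and $c\in\C^n$ such that, with $m:=|w|+|Ec|\in\HH$,
\begin{equation}\label{levinson}
y-a=G(w+Ec)+O(t^{C-N}m).
\end{equation}
Moreover, $|y-a|\le t^Cm$ eventually, and $|y-a|\ge t^{-C}m$ for arbitrarily large $t$.

Indeed, $\delta=G^{-1}(y-a)$ satisfies $\delta'=(\Lambda+B)\delta+b$, with $B=O(t^{-N})$ and $b=G^{-1}(F(t,a)-a')\in\HH[i]^n$. By \eqref{scalar}, choose $w\in\HH[i]^n$ with $w'=\Lambda w+b$. When $e_j$ is real, subtract a multiple of $e_j$ so that $w_j/e_j$ has no finite nonzero limit. By Lemma \ref{shadow}(1), the equation for $\delta$ has a solution $w+O(t^{3-N}|w|)$, and its homogeneous part has a fundamental matrix $(I+O(t^{3-N}))E$. This gives \eqref{levinson}. The lower bound follows because, for each $j$, we have $|w_j+c_je_j|\ge\frac12(|w_j|+|c_je_j|)$ for arbitrarily large $t$.
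\smallskip

\emph{Step 2.} For $y\in\II$, put
$$\Delta(y):=\{r\in\HH^{>0}:\ |y-a|\le r\text{ for some }a\in\HH^n\};$$
this set contains all powers of $t$. For (1), choose $y$ to maximize the number of $j$ with $t^{-3C}|e_j|\in\Delta(y)$. For (2), let $y$ be arbitrary. We claim that $\Delta:=\Delta(y)$ is closed under division by $t$.

Suppose that $|y-a|\le r$ and $r/t\notin\Delta$. Then $r$ is flat, and Step 1 applies with $m\le t^Cr$. Let $c'$ be obtained from $c$ by keeping only the entries for which $e_j$ is not real. By \eqref{levinson}, $y-\re(GEc')$ is within $t^{O(1)-N}r$ of an element of $\HH^n$. For large $N$, some $j$ with $c'_j\ne0$ must therefore satisfy
$$t^{-C-2}r\le|e_j|\le t^{C+1}r.$$
In case (2), this is a contradiction. In case (1), we have $t^{-3C}|e_j|\notin\Delta$. But \eqref{modify}, applied to $c'$, gives $\tilde y\in\II$ with $t^{O(1)-N}r\in\Delta(\tilde y)$. For large $N$, the set $\Delta(\tilde y)$ contains both $\Delta$ and $t^{-3C}|e_j|$, contrary to the choice of $y$.
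\smallskip

\emph{Step 3.} We show that $y\in\HH^n$. Call an $\HH$-definable set $Z\subseteq\HH^n$ \emph{near} if $\dist(y,Z)=O(\Delta)$. If $Z$ is not near, then $\dist(y,Z)\ge r$ for some $r\in\Delta$, as one sees by comparing with $\dist(a,Z)\in\HH$ for $a$ close to $y$. Let $k$ be the least dimension of a near set. If $k=0$, then $y-a=O(\Delta)$ for some $a\in\HH^n$, and the two bounds of Step 1, together with Step 2, force $y=a$.

Suppose that $k\ge1$. We use the $\Lambda_2$-regular decomposition of Kurdyka and Paw\l ucki \cite{KP,Fis}: a definable set of dimension $k$ is the union of a set of smaller dimension and, in suitable linear coordinates, finitely many graphs of $C^2$ maps $\theta$ on open sets $U\subseteq\HH^k$, with $\partial\theta=O(1)$ and $\partial^2\theta=O(1/\dist(\cdot,\partial U))$. One such graph is near, and its frontier is not. Write $y=(y_1,y_2)$ and $F=(F_1,F_2)$ accordingly. Then, for some small $r\in\Delta$, the map $\theta$ is defined on the ball of radius $r$ about $y_1$, where $\partial^2\theta=O(1/r)$, and $y_2-\theta(t,y_1)=O(\Delta)$.

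Thus $y_1$ solves the $\HH$-definable system
$$u'=F_1(t,u,\theta(t,u))$$
up to $O(\Delta)$. The Jacobian of the right-hand side is polynomially bounded. On the ball of radius $t^{-N}r$ about $y_1$, which contains a point of $\HH^k$, it varies by at most $t^{O(1)-N}$. By Lemma \ref{shadow}(2), there is an exact solution $u=y_1+O(\Delta)$.

By the minimality of $k$, the distance from $u$ to any $\HH$-definable subset of $\HH^k$ of dimension less than $k$ exceeds an element of $\Delta$. Applying this to boundaries and to points, we see that $u$ is non-oscillatory over $\HH$ and that $u\notin\HH^k$. This contradicts the maximality of $\HH$.
\end{proof}

\begin{corollary}\label{faithful}
Let $\hat y$ be a formal solution without constant term of a system \eqref{sys}, degenerate or not. There is a solution $y\in\HH^n$ such that $(t,y)$ lies in every subanalytic set containing $(t,\hat y)$. In particular, $y\sim\hat y$.
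\end{corollary}

\begin{proof}
Let $\hat z$ be a maximal subtuple of $\hat y$ such that $(t,\hat z)$ lies in no subanalytic set with empty interior, and write $\hat y=\psi(t,\hat z)$ with $\psi$ subanalytic. Every subanalytic set containing $(t,\hat z)$ contains a tube $|z-J_N\hat z|\le t^{-N}$, hence every $(t,z)$ with $z\sim\hat z$. The tuple $\hat z$ solves a subanalytic system $z'=F_1(t,\psi(t,z))$. Choose a solution $z\sim\hat z$ in $\HH$ by Proposition \ref{realize}, and put $y=\psi(t,z)$. By the chain rule, the statement that $y$ solves \eqref{sys} is a subanalytic condition on $(t,z)$, and it holds at $(t,\hat z)$.
\end{proof}

\section{Expansion in real exponentials}\label{expansion}

Let \eqref{sys} be nondegenerate, and write it as $y'=F(t,y)$, where $F=-t^{q-1}\Theta(1/t,y)$. Replacing $x$ by a power of $x$ affects neither the hypothesis nor the conclusion of Theorem \ref{escape}. So we assume that no roots of $t$ occur in \eqref{turrittin}. Then $Q_j=-\lambda_jt^q/q+\cdots$, where the $\lambda_j$ are the eigenvalues of $A_0$.

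Let $S$ be the set of $j$ such that $e_j$ is real and $\lambda_j>0$. Fix $\kappa>0$ with $q\kappa\le\lambda_j$ for $j\in S$, put $L:=2|A_0|/q$ (Euclidean operator norm), and fix an integer $K>L/\kappa$.

The system has a formal solution $\sum_{k\in\N^S}c^ke^k\hat\phi_k$ with parameters $c\in\C^S$, where $e^k=\prod_{j\in S}e_j^{k_j}$ and $\hat\phi_k\in\C(\!(1/t)\!)[\log t]^n$. Here $\hat\phi_0$ is the power series solution, and the $\hat\phi_k$ with $|k|=1$ are columns of $\hat Gt^D$. The equations to be satisfied are
\begin{equation}\label{aux}
\begin{aligned}
\phi_0'&=F(t,\phi_0),\\
G'&=\partial_yF(t,\phi_0)\,G-G\,(\Lambda+D/t),\\
\phi_k'&=\big(\partial_yF(t,\phi_0)-(e^k)'/e^k\big)\phi_k+B_k\qquad(|k|\ge2),
\end{aligned}
\end{equation}
where $B_k$ is a polynomial in the earlier $\phi_{k'}$ and the derivatives of $F$ at $(t,\phi_0)$. The last equation is formally solvable, because $\hat Gt^D$ diagonalizes it.

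We take as unknowns $\phi_0$ and the real and imaginary parts of the entries of $G$ and of the coefficients of the powers of $\log t$ in the $\phi_k$. We multiply all but $\phi_0$ by powers of $x$ so that their series vanish at $0$. Then the equations \eqref{aux} with $|k|\le K$ form a system \eqref{sys}, in general degenerate. We call it the \textbf{auxiliary system} and denote its formal solution by $\hat\phi$.

Let $\phi\sim\hat\phi$ be a solution of the auxiliary system. For $|k|>K$, the unknowns belonging to $\phi_k$ satisfy a linear system with matrix $t^{q-1}(k\cdot\lambda-A_0+o(1))$, with one block for each power of $\log t$. Since $k\cdot\lambda>2|A_0|$,
\begin{equation}\label{expanding}
\text{the norms of its homogeneous solutions increase with }t.
\end{equation}
Borel's lemma and variation of constants from $\infty$ therefore give, successively, solutions $\phi_k\sim\hat\phi_k$ for all $|k|>K$. We call them the \textbf{higher coefficients} of $\phi$. By Taylor's formula,
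$$\Phi_{c,M}:=\sum_{|k|\le M}c^ke^k\phi_k$$
solves $y'=F(t,y)$ up to $O(\exp(-\kappa Mt^q))$.

\begin{proposition}\label{expand}
Let $h$ be a solution at $0$ of \eqref{sys}. If $h$ and $\phi$ l[truncated]\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
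\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title[Strongly non-oscillatory trajectories]{Strongly non-oscillatory trajectories at nondegenerate irregular singular points are o-minimal}

\begin{document}

\begin{abstract}
Let $\FF$ be a family of solutions, tending to $0$, of real analytic systems $x^{q+1}y'=\Theta(x,y)$ with invertible linear part, in arbitrary dimensions. We prove that the expansion of $\R_{\an}$ by $\FF$ is o-minimal if and only if every finite tuple of polynomial reparametrizations of members of $\FF$ is subanalytically non-oscillatory. In particular, the whole integral pencil of such a system is o-minimal if and only if no two of its trajectories oscillate about each other. We also construct an o-minimal trajectory in $\R^4$ that is incompatible with every trajectory of an interlaced pencil in $\R^3$.
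\end{abstract}

\maketitle

\section{Introduction}

We study systems of differential equations
\begin{equation}\label{sys}
x^{q+1}y'=\Theta(x,y),\qquad y\in\R^n,
\end{equation}
where $q,n\ge1$ are arbitrary, $\Theta$ is real analytic near $0$ and $\Theta(0)=0$. A \textbf{solution at $0$} is a solution $h:(0,\epsilon]\to\R^n$ that tends to $0$ with $x$. Its graph is a trajectory of the vector field $\eta=x^{q+1}\partial_x+\Theta\cdot\partial_y$.

The system is \textbf{nondegenerate} if $A_0:=\partial_y\Theta(0)$ is invertible. It then has a unique formal solution without constant term, and the solutions asymptotic to it form its \textbf{integral pencil}. Any analytic vector field with an isolated singular point at which $0$ is a simple eigenvalue takes this form along its formal center curve, after finitely many blowings-up and division by a unit. We ask:
\begin{itemize}
\item[(a)] Which solutions at $0$ generate an o-minimal expansion of $\R_{\an}$?
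\item[(b)] Which of them can be defined together in one o-minimal structure?
\end{itemize}

Several sufficient conditions are known. For $n=1$, all solutions belong to the pfaffian closure of $\R_{\an}$ \cite{Spe}. Multisums in the real direction are o-minimal by van den Dries and Speissegger \cite{DS}. Rolin, Sanz and Sch\"afke \cite{RSS} prove o-minimality for \emph{strongly quasi-analytic} solutions. They verify this condition when the eigenvalues of $A_0$ have distinct arguments and enough Stokes coefficients are nonzero, by way of a transcendence property of the formal solution called SAT.

For $n=2$, Cano, Moussu and Sanz \cite{CMS} show that a non-oscillatory pencil is either \emph{interlaced} or \emph{separated}. Le Gal, Sanz and Speissegger \cite{LSS} establish SAT for interlaced pencils, so each of their trajectories is o-minimal, although no two are together. They ask what happens for an entire separated pencil, having treated linear systems in \cite{LSS0}.

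In higher dimension, non-oscillation does not suffice: \cite{RSS} gives interlaced solutions $g,h$ such that $(g(x),h(2x))$ is non-oscillatory, while it defines the oscillating function $g-h$. We show that oscillation hidden by polynomial changes of variable is the only obstruction.

Below, \emph{subanalytic} means globally subanalytic. A curve $\gamma:(0,\epsilon]\to\R^m$ is \textbf{non-oscillatory} if, for every subanalytic set $X$, either $\gamma(s)\in X$ for all small $s$ or $\gamma(s)\notin X$ for all small $s$. A polynomial $P\in\R[s]$ is \textbf{positive} if $P(0)=0$ and $P(s)>0$ for small $s>0$. We call a family $\FF$ of solutions at $0$ \textbf{strongly non-oscillatory} if the curve
\begin{equation}\label{test}
s\longmapsto\big(s,h_1(P_1(s)),\dots,h_l(P_l(s))\big)
\end{equation}
is non-oscillatory for all $h_1,\dots,h_l\in\FF$, not necessarily distinct, and all positive polynomials $P_1,\dots,P_l$.
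\medskip

\noindent\textbf{Main Theorem.} \textit{Let $\FF$ be a family of solutions at $0$ of nondegenerate systems \eqref{sys}, where $n$, $q$ and $\Theta$ may vary. Then $\R_{\an,\FF}$ is o-minimal if and only if $\FF$ is strongly non-oscillatory.}
\medskip

There is no hypothesis on resonances, Stokes coefficients or transcendence, and the structure need not be polynomially bounded. A first consequence settles the question about entire pencils for these singular points, in every dimension.

\begin{corollary}\label{pencil}
For the integral pencil $\II$ of a nondegenerate system, the following are equivalent:
\begin{enumerate}
\item $\R_{\an,\II}$ is o-minimal;
\item for all $g,h\in\II$, each component of $g-h$ has constant sign near $0$;
\item all flat exponentials of the linearized system (see Section \ref{hardy}) are real.
\end{enumerate}
The union of all pencils with these properties and of any one strongly non-oscillatory family as in the Main Theorem generates an o-minimal structure.
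\end{corollary}

Interlaced pencils behave very differently, as the next application of the Main Theorem shows.

\begin{theorem}\label{examples}
\begin{enumerate}
\item There are a trajectory $\Gamma$ of a polynomial vector field on $\R^4$ and an interlaced, non-oscillatory pencil $\II$ of a polynomial vector field on $\R^3$ with the following properties. The structure $\RR=\R_{\an,\Gamma}$ is o-minimal, and some trajectory of $\II$ is non-oscillatory with respect to all sets definable in $\RR$. However, no trajectory of $\II$ is definable in any o-minimal expansion of $\RR$.
\item There is a family $(h_\beta)_{\beta>1}$ of solutions at $0$ of nondegenerate polynomial systems with $n=6$ such that $\R_{\an,h_\beta}$ is o-minimal if and only if $\log_2\beta$ is irrational. No bound on the number $l$ in \eqref{test} suffices to test o-minimality in this family.
\end{enumerate}
\end{theorem}

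By (1), the theorem of \cite{LSS} fails over a general o-minimal structure. Also, unlike Hardy fields \cite{ADH}, o-minimal structures cannot always be enlarged to contain a solution of a given second order linear equation. We do not know whether the Main Theorem holds for degenerate systems, and we do not address model completeness.

Here is the plan of the proof. In Section \ref{reduction}, a theorem of Lion reduces o-minimality to moving a nonstandard point of a product of trajectories to the origin inside a given subanalytic set. In Section \ref{hardy}, we show that a formal solution can be realized inside any maximal Hardy field closed under subanalytic functions. This takes the place of summability, and it is how the hypothesis is used: it lets us expand each $h_j$ in \emph{real} exponentials (Section \ref{expansion}). The coefficients are chosen anew for each nonstandard point. We then construct the motion one exponential scale at a time (Sections \ref{reduced}--\ref{assembly}).

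The valuation-theoretic analysis of nonstandard regular solutions goes back to Wilkie \cite{Wil}, and it is combined with Lion's theorem by Chernikov, Kaplan and Padgett \cite{CKP}. Sequences of isolated solutions are also analyzed scale by scale in \cite{OAI}. The use of the local flow to reduce to polynomial reparametrizations comes from \cite{RSS}.

\section{Reduction to finding paths}\label{reduction}

Let $R$ be the ultrapower of $\R$ by a nonprincipal ultrafilter on $\N$. We use the same symbol for a real set or function and its extension to $R$. Subanalytic sets are defined over $\R$ unless parameters are mentioned. A \textbf{path} is an internal continuous map on $[0,\infty)$, that is, the class of a sequence of ordinary paths; arguments about it are applied to almost every term of the sequence.

Given $l$ systems \eqref{sys}, degenerate or not, their vector fields $\eta_1,\dots,\eta_l$ commute on the product space. Their joint flow
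$$\Fl(p,\epsilon):=\exp(\epsilon_1\eta_1+\dots+\epsilon_l\eta_l)(p)$$
is analytic near $(0,0)$, and we always work in a small box on which it is subanalytic. A \textbf{leaf} is a product of graphs of solutions, one for each system; the coordinates $x_1,\dots,x_l$ are its \textbf{times}. Unless stated otherwise, these are solutions at $0$, and a \emph{point} of a leaf is an infinitesimal point over $R$. The \textbf{neighbors} of a point $p$ are the points $\Fl(p,\epsilon)$ with $\epsilon$ infinitesimal.

\begin{definition}
A point $p$ of a leaf $\LL$ \textbf{escapes} if, for every subanalytic $X\ni p$, there is a path in $X\cap\LL$ that starts at $p$ and tends to $0$.
\end{definition}

\begin{remark}\label{free}
Suppose that $p$ escapes, and let $a\in R^k$ and $X\ni(p,a)$ be subanalytic. Then there is a path $(p(s),a(s))$ in $X$, starting at $(p,a)$, with $p(s)\in\LL$ tending to $0$. Indeed, we may assume that $X$ is a cell, and a cell has a continuous section over its projection through any of its points. Taking $a=\epsilon$, we see that all neighbors of $p$ escape.
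\end{remark}

\begin{fact}[Lion \cite{Lion}]\label{lion}
For $m\in\N$, let $\mathfrak F_m$ be an algebra of smooth functions on $\R^m$ containing the affine functions. Assume that this family is closed under partial derivatives, composition with affine maps and reciprocals of nowhere vanishing functions. If every map $\R^m\to\R^m$ with components in $\mathfrak F_m$ has finitely many regular zeros, then the family generates an o-minimal structure.
\end{fact}

The ``only if'' part of the Main Theorem is clear. The ``if'' part follows from:

\begin{theorem}\label{escape}
Let $\FF$ be a strongly non-oscillatory family as in the Main Theorem, and let $h_1,\dots,h_l\in\FF$. Then every point of the product of their graphs escapes.
\end{theorem}

\begin{proof}[Proof of the Main Theorem from Theorem \ref{escape}]
Let $\mathfrak F_m$ consist of the functions
$$G\big(w,h_1(\kappa_1(w)),\dots,h_l(\kappa_l(w))\big),$$
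where $h_j\in\FF$, each $\kappa_j$ is an analytic and subanalytic map from $\R^m$ to the domain of $h_j$, and $G$ is subanalytic and analytic at all points where it is evaluated. These algebras have the closure properties of Fact \ref{lion}, and they generate $\R_{\an,\FF}$.

An infinite sequence of regular zeros of a square system gives a nonstandard isolated point of a set $X\cap(\LL\times\R^m)$, with $X$ subanalytic and $\LL$ a product of graphs of members of $\FF$. The factors whose times are not infinitesimal can be absorbed in $X$, since $h_j$ is subanalytic on $[\delta,\epsilon]$ for real $\delta>0$. At least one factor remains, because isolated points of subanalytic sets are standard. Theorem \ref{escape} and Remark \ref{free} now give a nonconstant path through the isolated point, a contradiction.
\end{proof}

\section{Hardy fields}\label{hardy}

In this section and the next, we put $t=1/x$ and work with germs at $+\infty$. Inequalities hold for large $t$, and \textbf{flat} means $O(t^{-N})$ for all $N$. We write $y\sim\hat y$ for an asymptotic expansion and $J_N\hat y$ for the truncation at order $N$. The field $\PP$ of formal real Puiseux series in $1/t$ is an elementary extension of $\R_{\an}$ \cite{DMM}.

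Let $\RR$ be an o-minimal expansion of the real field. An \textbf{$\RR$-Hardy field} is a Hardy field $\HH\ni t$ closed under all functions definable in $\RR$. It is an elementary extension of $\RR$, in which a formula holds if and only if it holds for all large $t$ \cite[Section 5]{DMM}. Thus an $\HH$-definable set $X$ is the germ of a family of real sets $X_t$, and an $\HH$-definable function is differentiable jointly in $t$ and its arguments outside a nowhere dense $\HH$-definable set.

A tuple $y$ of germs is \textbf{non-oscillatory over $\HH$} if the truth value of $y(t)\in X_t$ is eventually constant for every such $X$. If, moreover, $y$ solves an $\HH$-definable differential system, then $\HH$ and $y$ generate an $\RR$-Hardy field, by the chain rule.

\begin{fact}[Aschenbrenner, van den Dries and van der Hoeven \cite{ADH}, with {\cite[Section 14.5]{ADHbook}}]\label{adh}
Let $\MM$ be a maximal Hardy field. Every linear differential operator over $\MM[i]$ of positive order is surjective on $\MM[i]$ and is a product of operators of order one.
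\end{fact}

The following is a standard Rolle argument; compare \cite{LMS}.

\begin{lemma}\label{rolle}
Let $(u,v)$ solve a real, possibly inhomogeneous, linear $2\times2$ system over an $\RR$-Hardy field $\HH$. If $u$ is comparable with every element of $\HH$, then $(u,v)$ is non-oscillatory over $\HH$.
\end{lemma}

\begin{proof}
By o-minimality, $u$ is non-oscillatory over $\HH$, and it suffices to show that $\nu=v-\theta(t,u)$ has eventually constant sign for each $\HH$-definable $\theta$. If $u\in\HH$, we may take $\theta$ independent of $u$; otherwise $\theta$ is $C^1$ near $u$. In both cases $\nu'=\alpha(t)\nu+\beta(t,u)$ with $\alpha$ continuous and $\beta$ definable over $\HH$. Hence $\nu\exp(-\int\alpha)$ is eventually constant or strictly monotone.
\end{proof}

For the rest of this section, $\HH$ is maximal among $\R_{\an}$-Hardy fields. By Lemma \ref{rolle} with $u=0$, it is closed under integration and exponentiation. By Fact \ref{adh} and Lemma \ref{rolle},
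\begin{equation}\label{scalar}
w'=\lambda w+b\ \text{ has a solution in $\HH[i]$, for all }\lambda,b\in\HH[i].
\end{equation}

\subsection*{Correcting approximate solutions}
Let $\MM\supseteq\HH$ be a maximal Hardy field, and let $\Delta$ be a nonempty set of positive elements of $\MM$. We write $g=O(\Delta)$ if $g=O(r)$ for every $r\in\Delta$.

\begin{lemma}\label{shadow}
\begin{enumerate}
\item Let $\Lambda$ be a diagonal matrix over $\MM[i]$, and let $B,g$ be continuous with $B=O(t^{-4})$ and $g=O(\Delta)$. Then $w'=(\Lambda+B)w+g$ has a solution $w=O(t^3\Delta)$.
\item For all $n,d\in\N$ there is $C$ with the following property. Let $A$ be an $n\times n$ matrix over $\HH$ with $|A|\le t^d$. Let $g(t,w)$ be real, continuous and $t^{-C}$-Lipschitz in $w$, with $g(t,0)=O(\Delta)$. Then $w'=Aw+g(t,w)$ has a real solution $w=O(t^C\Delta)$.
\end{enumerate}
\end{lemma}

In (2), it suffices that $g$ be given for $|w|\le t^{C+1}r$, for some $r\in\Delta$: extend it by radial retraction.

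\begin{proof}
(1) Write $\Lambda=\diag(e_j'/e_j)$, so that $\mu_{j,r}:=t^2r/|e_j|\in\MM$. After discarding the elements of $\Delta$ above a suitable $r_0\in\Delta$, each $\mu_{j,r}$ is either bounded for all $r\in\Delta$ or unbounded for all $r\in\Delta$. Put $(Sg)_j:=e_j\int^tg_j/e_j$, where the integral starts at $\infty$ in the first case and at a large $t_0$ in the second.

For large $t$, and large $s$ in the range of integration, we have $\mu_{j,r}(s)\le2\mu_{j,r}(t)$. Choose $t_0$ so that this holds on $[t_0,\infty)$ for $r_0$. Represent any other $r$ by a continuous function that is a constant multiple of $r_0$ on a long initial interval; the inequality then holds on $[t_0,\infty)$ with $4$ in place of $2$. On this interval, therefore, $|g|\le r$ implies $|Sg|\le4t^2r$ in the maximum norm. So $S\sum_k(BS)^k$ is a right inverse of $\partial_t-\Lambda-B$ that does not depend on $r$ and loses at most a factor $t^3$.

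(2) By Fact \ref{adh} and the Gram--Schmidt process, a unitary gauge transformation $U$ over $\MM[i]$ makes $A$ triangular. Since $U'\to0$, the new entries are $O(t^d)$. Rescaling the coordinates by powers of $t$ brings the matrix to the form $\Lambda+B$ of (1). Taking real parts, we get a right inverse $S_A$ of $\partial_t-A$ that loses at most $t^{C-1}$, with $C=C(n,d)$. The map $k\mapsto g(t,S_Ak)$ is a contraction for each of the norms $\sup|k|/r$. Its iterates starting at $0$ converge to a function $k$, and we take $w=S_Ak$.
\end{proof}

\subsection*{Realizing formal solutions}
Let $\hat y\in\R[\![1/t]\!]^n$ be a formal solution of $y'=F(t,y)$, where $F$ is subanalytic and $C^2$ near the point $(t,\hat y)$ over $\PP$. Positive elements of $\PP$ lie between powers of $t$, so $F$ and its first two derivatives are polynomially bounded on some tube $|y-J_N\hat y|\le t^{-N}$. Put $\hat A:=\partial_yF(t,\hat y)$.

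By the Hukuhara--Turrittin theorem \cite{Was}, the system $w'=\hat Aw$ has a formal fundamental matrix
\begin{equation}\label{turrittin}
\hat G\,t^DE,\qquad E=\diag(e_1,\dots,e_n),\quad e_j=t^{\beta_j}\exp Q_j .
\end{equation}
Here $\hat G\in GL_n(\PP[i])$, the constant matrix $D$ is nilpotent and commutes with $E$, and the $Q_j$ are polynomials without constant term in a root of $t$. We call the $e_j$ the \textbf{exponentials} of the linearized system, and put $\Lambda:=E'E^{-1}$. Each $|e_j|$ lies in $\HH$. If $e_j$ is not real, its argument is unbounded, whereas the argument of a nonzero element of $\HH[i]$ converges.

\begin{proposition}\label{realize}
Let $\II$ be the set of solutions $y\sim\hat y$ of $y'=F(t,y)$.
\begin{enumerate}
\item $\II\cap\HH^n$ is nonempty.
\item If all flat exponentials are real, then $\II\subseteq\HH^n$.
\item Otherwise, there are $y,\tilde y\in\II$ such that a component of $y-\tilde y$ changes sign infinitely often.
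\end{enumerate}
\end{proposition}

\begin{proof}
Truncating $\hat G$ in $\hat Gt^D$ gives, for each $N$, a gauge transformation $G\in GL_n(\HH[i])$ that takes every matrix asymptotic to $\hat A$ to $\Lambda+O(t^{-N})$. We have $|G^{\pm1}|\le t^{C_0}$ with $C_0$ independent of $N$. We fix $C\ge C_0+4$. Below, $O(1)$ in an exponent is independent of $N$.

By Borel's lemma, there is a germ asymptotic to $\hat y$ that solves the system up to a flat error. Lemma \ref{shadow}(2), with $A$ a truncation of $\hat A$ and $\Delta=\{t^{-N}:N\in\N\}$, shows that $\II\ne\emptyset$.

If $y\in\II$ and $Ec$ is flat, where $c\in\C^n$, then $y-\re(GEc)$ solves the system up to $O(t^{O(1)-N}|Ec|)$. By the same lemma, there is $\tilde y\in\II$ with
\begin{equation}\label{modify}
\tilde y=y-\re(GEc)+O\big(t^{O(1)-N}|Ec|\big).
\end{equation}
Taking for $c$ a basis vector proves (3). We prove (1) and (2) in three steps.
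\smallskip

\emph{Step 1.} Let $y\in\II$ and $a\in\HH^n$, with $y-a$ flat and nonzero. We claim that, for large $N$, there are $w\in\HH[i]^n$ and $c\in\C^n$ such that, with $m:=|w|+|Ec|\in\HH$,
\begin{equation}\label{levinson}
y-a=G(w+Ec)+O(t^{C-N}m).
\end{equation}
Moreover, $|y-a|\le t^Cm$ eventually, and $|y-a|\ge t^{-C}m$ for arbitrarily large $t$.

Indeed, $\delta=G^{-1}(y-a)$ satisfies $\delta'=(\Lambda+B)\delta+b$, with $B=O(t^{-N})$ and $b=G^{-1}(F(t,a)-a')\in\HH[i]^n$. By \eqref{scalar}, choose $w\in\HH[i]^n$ with $w'=\Lambda w+b$. When $e_j$ is real, subtract a multiple of $e_j$ so that $w_j/e_j$ has no finite nonzero limit. By Lemma \ref{shadow}(1), the equation for $\delta$ has a solution $w+O(t^{3-N}|w|)$, and its homogeneous part has a fundamental matrix $(I+O(t^{3-N}))E$. This gives \eqref{levinson}. The lower bound follows because, for each $j$, we have $|w_j+c_je_j|\ge\frac12(|w_j|+|c_je_j|)$ for arbitrarily large $t$.
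\smallskip

\emph{Step 2.} For $y\in\II$, put
$$\Delta(y):=\{r\in\HH^{>0}:\ |y-a|\le r\text{ for some }a\in\HH^n\};$$
this set contains all powers of $t$. For (1), choose $y$ to maximize the number of $j$ with $t^{-3C}|e_j|\in\Delta(y)$. For (2), let $y$ be arbitrary. We claim that $\Delta:=\Delta(y)$ is closed under division by $t$.

Suppose that $|y-a|\le r$ and $r/t\notin\Delta$. Then $r$ is flat, and Step 1 applies with $m\le t^Cr$. Let $c'$ be obtained from $c$ by keeping only the entries for which $e_j$ is not real. By \eqref{levinson}, $y-\re(GEc')$ is within $t^{O(1)-N}r$ of an element of $\HH^n$. For large $N$, some $j$ with $c'_j\ne0$ must therefore satisfy
$$t^{-C-2}r\le|e_j|\le t^{C+1}r.$$
In case (2), this is a contradiction. In case (1), we have $t^{-3C}|e_j|\notin\Delta$. But \eqref{modify}, applied to $c'$, gives $\tilde y\in\II$ with $t^{O(1)-N}r\in\Delta(\tilde y)$. For large $N$, the set $\Delta(\tilde y)$ contains both $\Delta$ and $t^{-3C}|e_j|$, contrary to the choice of $y$.
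\smallskip

\emph{Step 3.} We show that $y\in\HH^n$. Call an $\HH$-definable set $Z\subseteq\HH^n$ \emph{near} if $\dist(y,Z)=O(\Delta)$. If $Z$ is not near, then $\dist(y,Z)\ge r$ for some $r\in\Delta$, as one sees by comparing with $\dist(a,Z)\in\HH$ for $a$ close to $y$. Let $k$ be the least dimension of a near set. If $k=0$, then $y-a=O(\Delta)$ for some $a\in\HH^n$, and the two bounds of Step 1, together with Step 2, force $y=a$.

Suppose that $k\ge1$. We use the $\Lambda_2$-regular decomposition of Kurdyka and Paw\l ucki \cite{KP,Fis}: a definable set of dimension $k$ is the union of a set of smaller dimension and finitely many sets that are, in suitable linear coordinates, graphs of $C^2$ maps $\theta$ on open sets $U\subseteq\HH^k$, with $\partial\theta=O(1)$ and $\partial^2\theta=O(1/\dist(\cdot,\partial U))$. One such graph is near, and its frontier is not. Write $y=(y_1,y_2)$ and $F=(F_1,F_2)$ accordingly. Then, for some small $r\in\Delta$, the map $\theta$ is defined on the ball of radius $r$ about $y_1$, where $\partial^2\theta=O(1/r)$, and $y_2-\theta(t,y_1)=O(\Delta)$.

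Thus $y_1$ solves the $\HH$-definable system
$$u'=F_1(t,u,\theta(t,u))$$
up to $O(\Delta)$. The Jacobian of the right-hand side is polynomially bounded. On the ball of radius $t^{-N}r$ about $y_1$, which contains a point of $\HH^k$, it varies by at most $t^{O(1)-N}$. By Lemma \ref{shadow}(2), there is an exact solution $u=y_1+O(\Delta)$.

By the minimality of $k$, the distance from $u$ to any $\HH$-definable subset of $\HH^k$ of dimension less than $k$ exceeds an element of $\Delta$. Applying this to boundaries and to points, we see that $u$ is non-oscillatory over $\HH$ and that $u\notin\HH^k$. This contradicts the maximality of $\HH$.
\end{proof}

\begin{corollary}\label{faithful}
Let $\hat y$ be a formal solution without constant term of a system \eqref{sys}, degenerate or not. There is a solution $y\in\HH^n$ such that $(t,y)$ lies in every subanalytic set containing $(t,\hat y)$. In particular, $y\sim\hat y$.
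\end{corollary}

\begin{proof}
Let $\hat z$ be a maximal subtuple of $\hat y$ such that $(t,\hat z)$ lies in no subanalytic set with empty interior, and write $\hat y=\psi(t,\hat z)$ with $\psi$ subanalytic. Every subanalytic set containing $(t,\hat z)$ contains a tube $|z-J_N\hat z|\le t^{-N}$, hence every $(t,z)$ with $z\sim\hat z$. The tuple $\hat z$ solves a subanalytic system $z'=F_1(t,\psi(t,z))$. Choose a solution $z\sim\hat z$ in $\HH$ by Proposition \ref{realize}, and put $y=\psi(t,z)$. By the chain rule, the statement that $y$ solves \eqref{sys} is a subanalytic condition on $(t,z)$, and it holds at $(t,\hat z)$.
\end{proof}

\section{Expansion in real exponentials}\label{expansion}

Let \eqref{sys} be nondegenerate, and write it as $y'=F(t,y)$, where $F=-t^{q-1}\Theta(1/t,y)$. Replacing $x$ by a power of $x$ preserves strong non-oscillation and is a subanalytic change of coordinates. So we assume that no roots of $t$ occur in \eqref{turrittin}. Then $Q_j=-\lambda_jt^q/q+\cdots$, where the $\lambda_j$ are the eigenvalues of $A_0$.

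Let $S$ be the set of $j$ such that $e_j$ is real and $\lambda_j>0$. Fix $\kappa>0$ with $q\kappa\le\lambda_j$ for $j\in S$, put $L:=2|A_0|/q$ (Euclidean operator norm), and fix an integer $K>L/\kappa$.

The system has a formal solution $\sum_{k\in\N^S}c^ke^k\hat\phi_k$ with parameters $c\in\C^S$, where $e^k=\prod_{j\in S}e_j^{k_j}$ and $\hat\phi_k\in\C(\!(1/t)\!)[\log t]^n$. Here $\hat\phi_0$ is the power series solution, and the $\hat\phi_k$ with $|k|=1$ are columns of $\hat Gt^D$. The equations to be satisfied are
\begin{equation}\label{aux}
\begin{aligned}
\phi_0'&=F(t,\phi_0),\\
G'&=\partial_yF(t,\phi_0)\,G-G\,(\Lambda+D/t),\\
\phi_k'&=\big(\partial_yF(t,\phi_0)-(e^k)'/e^k\big)\phi_k+B_k\qquad(|k|\ge2),
\end{aligned}
\end{equation}
where $B_k$ is a polynomial in the earlier $\phi_{k'}$ and the derivatives of $F$ at $(t,\phi_0)$. The last equation is formally solvable, because $\hat Gt^D$ diagonalizes it.

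We take as unknowns $\phi_0$ and the real and imaginary parts of the entries of $G$ and of the coefficients of the powers of $\log t$ in the $\phi_k$. We multiply all but $\phi_0$ by powers of $x$ so that their series vanish at $0$. Then the equations \eqref{aux} with $|k|\le K$ form a system \eqref{sys}, in general degenerate. We call it the \textbf{auxiliary system} and denote its formal solution by $\hat\phi$.

Let $\phi\sim\hat\phi$ be a solution of the auxiliary system. For $|k|>K$, the unknowns belonging to $\phi_k$ satisfy a linear system with matrix $t^{q-1}(k\cdot\lambda-A_0+o(1))$, with one block for each power of $\log t$. Since $k\cdot\lambda>2|A_0|$,
\begin{equation}\label{expanding}
\text{the norms of its homogeneous solutions increase with }t.
\end{equation}
Borel's lemma and variation of constants from $\infty$ therefore give, successively, solutions $\phi_k\sim\hat\phi_k$ for all $|k|>K$. We call them the \textbf{higher coefficients} of $\phi$. By Taylor's formula,
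$$\Phi_{c,M}:=\sum_{|k|\le M}c^ke^k\phi_k$$
solves $y'=F(t,y)$ up to $O(\exp(-\kappa Mt^q))$.

\begin{proposition}\label{expand}
Let $h$ be a solution at $0$ of \eqref{sys}. If $h$ and $\phi$ lie in a common $\R_{\an}$-Hardy field, then there is $c\in\C^S$ such that
$$h=\Phi_{c,M}+O(\exp(-\kappa Mt^q))\quad\text{for all }M\ge K.$$
\end{proposition}

\begin{proof}
Take the Hardy field $\HH$ maximal. Starting with $c=0$, put $\delta:=h-\Phi_{c,K}\in\HH[i]^n$, and suppose that $|\delta|>\exp(-Lt^q)$. Then $\delta'=-t^{q-1}(A_0+o(1))\delta$. The germ $\delta/|\delta|$ converges and its derivative tends to $0$. So its limit is an eigenvector of $A_0$ for a real eigenvalue $\lambda$, and $\log|\delta|=-(\lambda/q+o(1))t^q$. Since $A_0$ is invertible and $\delta\to0$, we have $\lambda>0$.

Call a germ \emph{small} if it is $O(\exp(-(\lambda/q+\epsilon)t^q))$ for some $\epsilon>0$. Then $\delta'-\partial_yF(t,\phi_0)\delta$ is small. Write $\delta=Gt^DE\,d(t)$ and use variation of constants. If $\re\lambda_j\ne\lambda$, then $e_jd_j$ is small. If $\re\lambda_j=\lambda$, then $e_j(d_j-c'_j)$ is small for some $c_j'\in\C$. Since $e_jd_j\in\HH[i]$, we have $c'_j=0$ unless $e_j$ is real, that is, unless $j\in S$. Hence $h-\Phi_{c+c',K}$ is small. We replace $c$ by $c+c'$ and repeat. The eigenvalue $\lambda$ increases each time, so after finitely many steps $|\delta|\le\exp(-Lt^q)$.

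For $M\ge K$, the germ $\delta_M:=h-\Phi_{c,M}$ is now $O(\exp(-Lt^q))$, and
$$|\delta_M'|\le\tfrac34qLt^{q-1}|\delta_M|+O(\exp(-\kappa Mt^q)).$$
Gronwall's inequality, applied backward from $\infty$, gives the result.
\end{proof}

\section{Reduced points}\label{reduced}

We return to the ultrapower $R$. For a tuple $v$, let $\gen v$ be the elementary substructure of $R$, as a model of the theory of $\R_{\an}$, generated by $\R$ and $v$. We write $a\asymp b$ if $a/b$ and $b/a$ are finite. A \textbf{locus} of $v$ is an analytic subanalytic cell of least dimension containing $v$.

For $\tau\ge1$, let $\OO_\tau$ be the ring of all $a$ with $|a|\le e^{N\tau}$ for some $N\in\N$. The elements of its maximal ideal are \textbf{negligible}, and tuples with negligible difference are \textbf{congruent}. A tuple $v$ is \textbf{$\tau$-reduced} if $\gen v\subseteq\OO_\tau$, that is, if $\gen v$ has no nonzero negligible element.

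\begin{fact}[van den Dries and Lewenberg \cite{DL}]\label{lift}
If $u$ is $\tau$-reduced, then every tuple in $\OO_\tau$ is congruent to a tuple $v$ such that $(u,v)$ is $\tau$-reduced. Congruent $\tau$-reduced tuples lie in the same subanalytic sets.
\end{fact}

\begin{remark}\label{reducedrmk}
(1) Let $X$ be a locus of a $\tau$-reduced tuple $v$. Every subanalytic set containing $v$ contains a ball about $v$ in $X$ with radius in $\gen v$. So every point of $X$ congruent to $v$ has the same type as $v$, and is $\tau$-reduced.

(2) If a point $p$ of a leaf has a $\tau$-reduced neighbor $p^*$, then it has one congruent to $p$. Indeed, write $p=\Fl(p^*,\epsilon)$ and apply Fact \ref{lift} to $p^*$ and $\epsilon$.
\end{remark}

The next lemma measures how far a leaf is from meeting a locus.

\begin{lemma}\label{tube}
Let $v$ be an infinitesimal $\tau$-reduced point of the product space of Section \ref{reduction}, with a coordinate $\rho$ such that $-\log\rho\asymp\tau$. Let $X$ be a locus of $v$. There are a subanalytic set $V\subseteq X$ containing $v$, an integer $N$ and continuous subanalytic maps $\pi,\nu$ on
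$$T:=\{(v',p):\ v'\in V,\ |p-v'|\le\rho(v')^{2N}\}$$
such that:
\begin{enumerate}
\item $\pi(v',p)\in X$, $\pi(v',v')=v'$ and $\nu(v',v')=0$;
\item if $\nu(v',p)=0$, then $\pi(v',p)=\Fl(p,\epsilon)$ with $|\epsilon|\le\rho(v')^{-N}|p-v'|$;
\item along a path in $T$ whose second component stays in one leaf, $\nu$ vanishes everywhere or nowhere. Here the leaf may be a product of solutions on arbitrary intervals of positive times.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $X$ and renumber so that $\eta_1,\dots,\eta_d$ are independent modulo $TX$ and span the other $\eta_j$ modulo $TX$. For a suitable coordinate subspace $Y$, the map
$$\Psi(w,\epsilon,\nu):=\Fl(w,\epsilon)+\nu\qquad(w\in X,\ \epsilon\in\R^d,\ \nu\in Y)$$
is a local diffeomorphism at $(v,0,0)$. Since the flows commute, the image of $\{\nu=0\}$ is locally a manifold tangent to all $\eta_j$.

Apply the inverse function theorem in $\gen v$, whose positive elements exceed powers of $\rho$. We get $N_0,N_1$ such that $\Psi$ is a diffeomorphism, with $\rho^{-N_0}$-Lipschitz inverse, from the ball of radius $\rho^{N_0}$ about $(v,0,0)$ onto a set containing the ball of radius $\rho^{N_1}$ about $v$. This is a subanalytic condition on $v$; let $V$ be the set of points near $0$ satisfying it. Take $N>2N_0+N_1$, and let $\pi$ and $\nu$ be the first and last components of the local inverse. By injectivity, the inverses for nearby $v'$ agree on $T$. This gives continuity, (1) and (2). In (3), the zero set of $\nu$ is closed, and it is open by the tangency above.
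\end{proof}

\begin{remark}\label{approach}
Let $p$ be a $\tau$-reduced point of a leaf $\LL$, with a coordinate $\rho$ as above. Suppose that, for every subanalytic $V\ni p$ and every $N$, there is a path $(v(s),p(s))$ starting at $(p,p)$ such that $v(s)\in V$, $p(s)\in\LL$ tends to $0$, and $|p(s)-v(s)|\le\rho(v(s))^N$. Then $p$ escapes: by Lemma \ref{tube}, $\pi(v(s),p(s))$ is a path in $\LL$ and in any prescribed locus of $p$.
\end{remark}

We now show that a single polynomial curve controls the relations between power series at a nonstandard point. We need the real Nullstellensatz for formal series, due to Merrien and Risler.

\begin{fact}[{\cite[Chapter IV]{Ruiz}}]\label{null}
Let $I\subseteq\R[\![z]\!]$ be an ideal and $g\in\R[\![z]\!]$. If $g$ vanishes on every formal real arc through $0$ on which $I$ vanishes, then $g^{2k}+\sum a_j^2\in I$ for some $k\ge1$ and some $a_j\in\R[\![z]\!]$.
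\end{fact}

\begin{proposition}\label{curve}
Let $\hat\phi^1,\dots,\hat\phi^l$ be formal solutions without constant term of systems \eqref{sys}. Let $\xi_1,\dots,\xi_l$ be positive infinitesimals with $-\log\xi_j\asymp\tau$. There are positive polynomials $P_1,\dots,P_l$ with the following property. Suppose that $\phi^j\sim\hat\phi^j$ are solutions such that the curve $(s,\phi^j(P_j(s)))_j$ eventually lies in every subanalytic set containing $(s,\hat\phi^j(P_j(s)))_j$. Then the point $(\xi_j,\phi^j(\xi_j))_j$ has a $\tau$-reduced neighbor.
\end{proposition}

\begin{proof}
The congruence class of $(\xi_j,\phi^j(\xi_j))_j$ depends only on the $\hat\phi^j$. Let $v$ be a $\tau$-reduced point in this class, and apply Lemma \ref{tube} with $\rho=x_1$. For large $M$, the point $v$ satisfies
\begin{equation}\label{conditions}
x_j>0,\qquad |x|^M\le x_1^{2N+1},\qquad |y_j-J_M\hat\phi^j(x_j)|\le|x|^M .
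\end{equation}
By cell decomposition, with $|x|$ as first coordinate, there is a bounded subanalytic $V'\subseteq V$ containing $v$ on which \eqref{conditions} holds and such that $V'\cap\{|x|<\delta\}$ is connected for every $\delta>0$.
\smallskip

\noindent\textbf{Claim.} \textit{There is a formal arc $(x_j(s),\hat\phi^j(x_j(s)))_j$ through $0$ in $V'$.}
\smallskip

Write $V'$ as the projection of a bounded semianalytic set, choose a preimage of $v$ in $\gen v$, and replace strict inequalities by equations with new squares. We obtain an infinitesimal tuple $z^*$ in $\gen v$ extending $v$, and convergent series $H,g$ with $H(z^*)=0\ne g(z^*)$, such that every small $z$ with $H(z)=0\ne g(z)$ projects into $V'$. Let $I$ be generated by $H$ and the components of the $y_j-\hat\phi^j(x_j)$.

If the claim fails, Fact \ref{null} gives $g^{2k}+\sum a_j^2\in I$. Since $g(z^*)$ is not negligible, for large $M'$ the point $z^*$ lies in the semianalytic set
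$$H=0,\qquad g\ne0,\qquad |x|^{M'}+\sum_j|y_j-J_{M'}\hat\phi^j(x_j)|\le x_1g^{2k}.$$
So this set contains an analytic arc tending to $0$. Along this arc, every element of $I$ has greater order than $g^{2k}$, whereas $g^{2k}+\sum a_j^2$ does not. This proves the claim.
\smallskip

Let $P_j$ be a truncation of $x_j(s)$ of high order. The formal point $(P_j,\hat\phi^j(P_j))_j$ is then sent into $V'$ by some $\Fl(\cdot,\epsilon)$ with $|\epsilon|\le s$. This is a subanalytic condition, so it also holds for $(P_j,\phi^j(P_j))_j$ when $s$ is small. Thus the leaf of the $\phi^j$ meets $V'$ at real points arbitrarily close to $0$.

For $v'\in V'$, let $p(v')$ be the point of this leaf with the same times. By \eqref{conditions}, $(v',p(v'))\in T$ when $|x|<\delta$, for a small real $\delta$. The map $\nu(v',p(v'))$ vanishes somewhere on the connected set $V'\cap\{|x|<\delta\}$. By Lemma \ref{tube}(3), it vanishes on all of it, hence at $v$. By Remark \ref{reducedrmk}(1), $\pi(v,p(v))$ is the required neighbor.
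\end{proof}

\section{Passing from one scale to the next}

A point of a leaf is \textbf{$\tau$-tame} if it escapes and has a $\tau$-reduced neighbor. This property is shared by neighbors. We give two ways of enlarging a tame point. The first relies on the subanalytic preparation theorem.

\begin{fact}[Parusi\'nski \cite{Par}, Lion and Rolin \cite{LR}]\label{prep}
Let $a\notin\gen u$. For finitely many nonzero $f\in\gen{u,a}$, there is a common $\theta\in\gen u$ such that, with $w=|a-\theta|$, each of them has the form
$$f=c\,w^r\,U(b_1w^{r_1},\dots,b_kw^{r_k}).$$
Here $c,b_j\in\gen u$, the exponents are rational, the arguments of $U$ are finite, and $U$ is analytic and nonzero at their standard part.
\end{fact}

If $a\not\asymp b$ for all $b\in\gen u$, then $w\asymp\max(|a|,|\theta|)$. So in this case every nonzero element of $\gen{u,a}$ is $\asymp c|a|^r$ for some $c\in\gen u$ and $r\in\Q$.

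Fix positive reals $\sigma_1=1,\sigma_2,\dots,\sigma_m$, linearly independent over $\Q$, and put
$$W(\tau):=(1/\tau,e^{-\sigma_1\tau},\dots,e^{-\sigma_m\tau}).$$
For infinite $\tau$, this is a point of the graph of a solution of $x^2y'=\diag(\sigma_j)y$. Its neighbors are the points $W(\tau+\epsilon)$ with $\epsilon$ infinitesimal.

\begin{proposition}\label{newscale}
Let $p$ be a $\tau_0$-tame point with a factor $W(\tau_0)$, or let $p$ be empty and $\tau_0=1$. Let $\tau/\tau_0$ be positive and infinite. Let $p_0=(x_j,\phi^j(x_j))_j$ be a possibly empty point of a leaf, where each $\phi^j$ has an asymptotic expansion $\hat\phi^j$ and $-\log x_j\asymp\tau$. If $p_0$ has a $\tau$-reduced neighbor, then $(p,W(\tau),p_0)$ is $\tau$-tame.
\end{proposition}

\begin{proof}
Passing to neighbors, we assume that $p$ is $\tau_0$-reduced and that $p_0$ is $\tau$-reduced. If $\tau\in\OO_{\tau_0}$, we also assume, by Fact \ref{lift}, that $(p,\tau)$ is $\tau_0$-reduced. In either case, every nonzero $c\in\gen{p,\tau}$ satisfies
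\begin{equation}\label{slow}
|c|^{\pm1}\le(\tau e^{\tau_0})^N\quad\text{for some }N\in\N.
\end{equation}
Put $\rho_j:=e^{-\sigma_j\tau}$, $\rho:=\rho_1$ and $p_1:=(p,W(\tau))$.
\smallskip

\emph{Step 1: $p_1$ is $\tau$-reduced and escapes.} By Fact \ref{prep} and \eqref{slow}, every nonzero element of $\gen{p_1}$ is $\asymp c\prod\rho_j^{r_j}$ with $c\in\gen{p,\tau}$ and $r\in\Q^m$. So $p_1$ is $\tau$-reduced. By o-minimality, it also follows that the type of $(\rho_j)_j$ over $\gen{p,\tau}$ is determined by $\rho_j>0$ and the inequalities
$$\prod\rho_j^{r_j}<c\qquad(r\cdot\sigma>0,\ 0<c\in\gen{p,\tau}).$$
Membership of $p_1$ in a given subanalytic set therefore follows from a subanalytic condition on $(p,\tau)$ and finitely many such inequalities. When $\rho_j=e^{-\sigma_j\tau}$, these inequalities follow from finitely many instances of \eqref{slow} and from $\tau>M\tau_0\ge M$, for a large real $M$. On the leaf of $p$, the latter conditions are subanalytic in $(p,\tau)$. Remark \ref{free} gives a path preserving them, along which $\tau_0$, and hence $\tau$, tends to infinity. If $p$ is empty, we use the path $\tau+s$.
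\smallskip

\emph{Step 2: $p_0$ has a neighbor $p_0'$ such that $(p_1,p_0')$ is $\tau$-reduced.} By Fact \ref{lift}, there is $v_1$ congruent to $p_1$, with the same type, such that $v=(v_1,p_0)$ is $\tau$-reduced. Let $X$ and $X_1$ be loci of $v$ and $v_1$, with $X$ projecting into $X_1$. Let $\omega_j:=dy_j-x_j^{-q_j-1}\Theta_j\,dx_j$ be the vector-valued forms defining the leaf of $p_0$, and let $\mathcal D\subseteq TX$ be their common kernel. We may assume that $\mathcal D$ has constant rank. We claim that $\mathcal D_v$ projects onto $T_{v_1}X_1$.

We view tangent vectors as derivations, and identify $\gen{v_1}$ with $\gen{p_1}$. As coordinates $u$ on $X_1$, take the $\rho_j$ and a maximal subanalytically independent tuple in $\gen{p,\tau}$. If the claim fails, there is a relation
$$\sum_k\alpha_k\,du_k=\sum_j\beta_j\cdot\omega_j\quad\text{on }T_vX,$$
with coefficients in $\gen v$ and some $\alpha_k\ne0$. Let $\delta=u_k\,\partial/\partial u_k$.

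In the notation of Fact \ref{prep}, any derivation satisfies
\begin{equation}\label{logder}
\delta f/f=O\big(|\delta w/w|+|\delta c/c|+\textstyle\sum_{b_j\ne0}|\delta b_j/b_j|\big).
\end{equation}
By \eqref{slow}, we have $\delta f/f=O(1/\rho)$ for nonzero $f\in\gen{p,\tau}$. Adjoin the $\rho_j$ one at a time; each time $w\asymp\max(\rho_j,|\theta|)$, so \eqref{logder} gives the same bound on $\gen{v_1}$.

Given finitely many $f\in\gen v$, we can now extend $\delta$ to $\gen v$ so that $\delta f=O(|f|/\rho)$ for each of them. To do so, reach $\gen v$ from $\gen{v_1}$ by adjoining one element at a time, apply Fact \ref{prep} from the top of this chain down, and set $\delta w=0$ at each step. We apply this to the $x_j$ and the components of $y_j-J_M\hat\phi^j(x_j)$, and obtain $\omega_j(\delta)=O(x_j^M/\rho)$. Since $M$ is arbitrary, $\alpha_ku_k$ is negligible. It is a nonzero element of $\gen v$, so this is a contradiction, and the claim holds.

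Near $p_0$, the leaves are the fibers of a submersion defined over $\gen v$ by means of $\Fl$. By the constant rank theorem, the points of $X$ near $v$ whose second component lies on the leaf of $p_0$ form a manifold, definable over $\gen v$, with tangent space $\mathcal D_v$. By the claim, its projection to $X_1$ has a Lipschitz section through $v$, on a ball about $v_1$, with radius and Lipschitz constant in $\gen v$. This ball contains $p_1$. The value $(p_1,p_0')$ of the section at $p_1$ lies in $X$ and is congruent to $v$, so it is $\tau$-reduced.
\smallskip

\emph{Step 3: $(p_1,p_0')$ escapes.} Let $V$ and $N$ be as in Remark \ref{approach}. For large $M$, the point $(p_1,p_0')$ satisfies
$$x_j>0,\qquad x_j^M\le\rho^{N+1},\qquad|y_j-J_M\hat\phi^j(x_j)|\le\rho^{N+1}.$$
By Step 1 and Remark \ref{free}, there is a path $v(s)$ in $V$, staying close to $0$, that preserves these conditions and whose first component tends to $0$ in the leaf of $p_1$. Replace each $y_j(s)$ by $\phi^j(x_j(s))$ to obtain $p(s)$, and apply Remark \ref{approach}.
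\end{proof}

For the second construction, \emph{adjoining} a function $f(x)$ to a factor of a leaf means adding new unknowns to its system, without changing the equations for the old ones, so that the result is again a system \eqref{sys}.

\begin{proposition}\label{rigid}
Let $p\in\LL$ be $\tau$-tame, with a factor $W(\tau)$, and adjoin $f(x)$ to one of its factors. Let $\varrho(x)$ be either $x$ or $\exp(-1/x^q)$, and assume that $-\log\varrho(x)\asymp\tau$ at $p$. Assume also:
\begin{enumerate}
\item For every $M$, there is a leaf $\LL^+$, obtained from $\LL$ by adjoining functions, whose point $p^+$ above $p$ escapes, and there is a subanalytic map $f_M$ such that $|f(x)-f_M|\le\varrho(x)^M$ on $\LL^+\cap Y$. Here $Y$ is a subanalytic set containing all points of $\LL^+$ congruent to $p^+$.
\item There are real $C,\delta>0$ with the following property. If $\tilde f$ solves the equation for $f$ and $|\tilde f(x')-f(x')|\le\varrho(x')^{2C}$ at some $x'<\delta$, then $\tilde f$ extends to $[x',\delta]$, where
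$$|\tilde f-f|\le\varrho(x')^{-C}\,|\tilde f(x')-f(x')|.$$
\end{enumerate}
Then $(p,f(x))$ is $\tau$-tame.
\end{proposition}

\begin{proof}
By Remark \ref{reducedrmk}(2), we may replace $p$ by a congruent $\tau$-reduced neighbor. Choose $a$ congruent to $f(x)$ such that $v=(p,a)$ is $\tau$-reduced, and apply Lemma \ref{tube} with $\rho=e^{-\tau}$.

On the leaf, an inequality $\varrho(x)^{N_1}\le\rho$ is a subanalytic condition, and it holds at $p$ for some $N_1$. By (1) and Remark \ref{free}, for every $M$ there is a path $v(s)=(p(s),a(s))$ in $V$, starting at $v$, such that $p(s)\in\LL$ tends to $0$ and
\begin{equation}\label{close}
x(s)<\delta,\qquad\varrho(x(s))^{N_1}\le\rho(s),\qquad|a(s)-f(x(s))|\le\varrho(x(s))^M .
\end{equation}
Take $M>2C+2NN_1+1$. There are arbitrarily large $s_1$ such that $x(s)\ge x(s_1)$ for all $s\le s_1$. For such an $s_1$, let $\tilde f$ be the solution with $\tilde f(x(s_1))=a(s_1)$. By (2),
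$$|\tilde f(x(s))-f(x(s))|\le\varrho(x(s_1))^{M-C}\quad\text{for }s\le s_1 .$$
So the path $\tilde p(s):=(p(s),\tilde f(x(s)))$ lies in one leaf, and $(v(s),\tilde p(s))\in T$ for $s\le s_1$. Since $\tilde p(s_1)=v(s_1)$, Lemma \ref{tube}(3) gives $\nu(v,\tilde p(0))=0$. As $s_1\to\infty$, the point $\tilde p(0)$ tends to $(p,f(x))$. By continuity, $\nu$ vanishes at $(v,(p,f(x)))$. The value of $\pi$ there is a $\tau$-reduced neighbor of $(p,f(x))$, congruent to it.

Finally, construct paths as in \eqref{close} starting at this neighbor. By Remark \ref{approach}, it escapes.
\end{proof}

\section{Assembling the proof}\label{assembly}

\begin{proof}[Proof of Theorem \ref{escape}]
Let $(x_j,h_j(x_j))_{j\le l}$ be the given point, and put $t_j=1/x_j$. Let $q_j$ be the rank of the $j$th system, and $\hat\phi^j$ the formal solution of its auxiliary system.
\smallskip

\emph{The scales.} Consider the elements $\log t_j$, $t_j^{q_j}$ and $\log e(t_j)$ of $R$, where $e$ ranges over the real exponentials of the $j$th system. Modulo finite elements, they span a finite-dimensional ordered real vector space. It has a basis of positive elements $\tau_1,\dots,\tau_k$ with each $\tau_{r+1}/\tau_r$ infinite. Choose the $\sigma$'s so that their rational span contains all coordinates of these elements in this basis.

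Then $\log t_j$ and the $e(t_j)$ are subanalytic functions of $x_j$ and of the $W(\tau_r)$ with $\tau_r=O(t_j^{q_j})$. For instance, if $\log t_j-\sum c_r\tau_r$ is finite, then
$$\log t_j=\sum c_r\tau_r+\log\Big(t_j\prod e^{-c_r\tau_r}\Big),$$
and the last logarithm is restricted. Similarly, $e(t_j)$ is a product of rational powers of coordinates of the $W(\tau_r)$ and a restricted exponential. These identities hold on the leaf wherever the arguments of the restricted functions stay in fixed compact intervals. This is a subanalytic condition, and it is preserved by negligible perturbations at the scale $t_j^{q_j}$.
\smallskip

\emph{The coefficients.} Fix $r$, and consider the indices $j$ with $\log t_j\asymp\tau_r$. Proposition \ref{curve}, applied to their $\hat\phi^j$ and $x_j$, gives positive polynomials $P_j$. Since $\FF$ is strongly non-oscillatory, the germs $h_j\circ P_j$ lie in a maximal $\R_{\an}$-Hardy field $\HH$. The tuple $(\hat\phi^j\circ P_j)_j$ is a formal solution of a system \eqref{sys}. By Corollary \ref{faithful}, there are solutions $\phi^j\sim\hat\phi^j$ that satisfy the hypothesis of Proposition \ref{curve} and such that each $\phi^j\circ P_j$ lies in $\HH$. Hence $(x_j,\phi^j(x_j))_j$ has a $\tau_r$-reduced neighbor. Moreover, $h_j$ and $\phi^j$ lie in the Hardy field $\HH\circ P_j^{-1}$, so Proposition \ref{expand} applies to them.
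\smallskip

\emph{The induction.} For $r\le k$ and large $M$, let $p_{r,M}$ be the point consisting of:
\begin{itemize}
\item $W(\tau_1),\dots,W(\tau_r)$;
\item $x_j$, $\phi^j(x_j)$ and the values at $x_j$ of the higher coefficients of $\phi^j$ of order at most $M$, for all $j$ with $\log t_j=O(\tau_r)$;
\item $h_j(x_j)$, for all $j$ with $t_j^{q_j}=O(\tau_r)$.
\end{itemize}
We show by induction on $r$ that $p_{r,M}$ is $\tau_r$-tame for all large $M$. Starting from $p_{r-1,M}$, which is empty for $r=1$, we proceed in three stages.

First, Proposition \ref{newscale} adds $W(\tau_r)$ and the $(x_j,\phi^j(x_j))$ with $\log t_j\asymp\tau_r$.

Second, Proposition \ref{rigid} with $\varrho(x)=x$ adjoins the higher coefficients of these $\phi^j$, one at a time. Condition (1) holds with Taylor polynomials and $\LL^+=\LL$, and condition (2) holds by \eqref{expanding}.

Third, Proposition \ref{rigid} with $\varrho(x)=\exp(-1/x^{q_j})$ adjoins the $h_j$ with $t_j^{q_j}\asymp\tau_r$, one at a time and for all $M$ at once. Condition (2) is Gronwall's inequality. Condition (1) follows from Proposition \ref{expand} and the identities above, where $\LL^+$ is the leaf already treated with a larger value of $M$.

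The point $p_{k,M}$ therefore escapes, and so does its projection $(x_j,h_j(x_j))_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pencil}]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{realize}(3). Assume (3). By Proposition \ref{realize}(2), each $h\in\II$ lies in every maximal $\R_{\an}$-Hardy field. So does $h\circ P$ for every positive polynomial $P$, since composition with $P$ permutes these fields. Hence adding such pencils to a strongly non-oscillatory family preserves strong non-oscillation, and the Main Theorem applies.
\end{proof}

\section{Two examples}

We prove Theorem \ref{examples}. Identify $\R^2$ with $\C$, and let $f$ be a solution of
\begin{equation}\label{euler}
f'=-(1+i/t)f+1/t .
\end{equation}
The solutions are the functions $f+c\,e$, where $c\in\C$ and $e(t)=t^{-i}\exp(-t)$. In the variable $x$, the equation reads $x^2f_x=(1+ix)f-x$. Its formal solution $\hat f=\sum a_nx^n$ has $a_1=1$ and $a_n=(n-1-i)a_{n-1}$, so it diverges.

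This system is in the interlaced final form of \cite{LSS}, with $q=r=1$. Its solutions form an interlaced, non-oscillatory pencil $\II$, and $\hat f$ is SAT by \cite[Theorem 8]{LSS}. The latter means the following. Call a positive polynomial $P$ \emph{short} if $\deg P<2\ord P$. For distinct short $P_1,\dots,P_l$ and every $k$, the real and imaginary parts of the series
$$\hat w_j:=\big((\hat f-J_k\hat f)/x^k\big)\circ P_j$$
satisfy no nontrivial convergent relation with $s$.

\begin{lemma}\label{sat}
If $P_1,\dots,P_l$ are distinct short polynomials and $f_1,\dots,f_l$ are any solutions of \eqref{euler}, viewed as functions of $x$, then $(s,f_j(P_j(s)))_j$ is non-oscillatory.
\end{lemma}

\begin{proof}
By quantifier elimination \cite{DMM}, it suffices to consider the sign of a term in $(s,y)$ built from ring operations, restricted analytic functions and reciprocals. Substitute $y_j=J_k\hat f(P_j)+P_j^kw_j$. We claim that, for large $k$, small $s>0$ and small $w$, the term is either $0$ or of the form $s^rU(s,w)$, with $r\in\mathbb Z$ and $U$ an analytic unit. This follows by induction on terms from one observation: a nonzero convergent series in $(s,w)$ has finite order along $(s,\hat w)$, by SAT, so it takes this form when $k$ is increased. Since $w\to0$ along our curve, the sign is eventually constant.
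\end{proof}

For $\alpha>1$ and $c\in\C$, put $u_\alpha(t):=\exp((1-\alpha)t)$ and
\begin{equation}\label{zdef}
z_{\alpha,c}(t):=f(\alpha t)-\alpha^{-i}u_\alpha(t)f(t)+c\,e(\alpha t).
\end{equation}
Then $(u_\alpha,z_{\alpha,c})$ is a solution at $0$ of the nondegenerate polynomial system
$$x^2u_x=(\alpha-1)u,\qquad x^2z_x=(\alpha+ix)z-x(1-\alpha^{-i}u).$$
Note that $e(\alpha t)=\alpha^{-i}u_\alpha(t)e(t)$. Hence $z_{\alpha,c}$ does not depend on the choice of $f$. More precisely, if $f_c:=f+c\,e$, then
\begin{equation}\label{cocycle}
z_{\alpha,c_1-c_0}(t)=f_{c_1}(\alpha t)-\alpha^{-i}u_\alpha(t)f_{c_0}(t).
\end{equation}

For a positive polynomial $P$, let $\kappa(P)$ be the reciprocal of its lowest nonzero coefficient.

\begin{lemma}\label{potential}
Let $(\alpha_j,c_j,P_j)$ be finitely many triples as above. Suppose that there is a function $\chi:\R^{>0}\to\C$ with $\chi(\alpha_j\kappa(P_j))-\chi(\kappa(P_j))=c_j$ for all $j$. Then the curve $(s,(u_{\alpha_j},z_{\alpha_j,c_j})\circ P_j)_j$ is non-oscillatory.
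\end{lemma}

\begin{proof}
For a positive polynomial $P$, put $g_P:=f_{\chi(\kappa(P))}\circ P$, where $f_c$ is viewed as a function of $x$. Let $P^\flat$ be the longest short truncation of $P$. Then $\kappa(P^\flat)=\kappa(P)$, and $1/P-1/P^\flat$ is analytic at $0$. Using the flow for bounded time, we see that $g_P$ is a subanalytic function of $s$ and $g_{P^\flat}$. By Lemma \ref{sat}, all $g_P$ lie in one maximal $\R_{\an}$-Hardy field. It contains the $u_{\alpha_j}\circ P_j$, and by \eqref{cocycle} it contains
$$z_{\alpha_j,c_j}\circ P_j=g_{P_j/\alpha_j}-\alpha_j^{-i}(u_{\alpha_j}\circ P_j)\,g_{P_j}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(1) Let $\Gamma$ be the graph of $(u_2,z_{2,1})$. By Lemma \ref{potential} with $\chi=\log_2$ and the Main Theorem, $\RR=\R_{\an,\Gamma}$ is o-minimal. By \eqref{zdef}, any solution of \eqref{euler} defines $e(2t)$ over $\RR$, and the real part of this function has infinitely many isolated zeros. So no solution is definable in an o-minimal expansion of $\RR$. On the other hand, Fact \ref{adh} gives a solution whose real part is comparable with all germs definable in $\RR$. By Lemma \ref{rolle}, it is non-oscillatory over the Hardy field of $\RR$.

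(2) Let $h_\beta:=(u_2,z_{2,0},u_\beta,z_{\beta,1})$. If $\log_2\beta$ is irrational, there is a homomorphism $\chi:\R^{>0}\to\C$ with $\chi(2)=0$ and $\chi(\beta)=1$. Then $\R_{\an,h_\beta}$ is o-minimal, by Lemma \ref{potential} and the Main Theorem.

Suppose that $\beta^n=2^m$ with $m,n\ge1$ coprime. By \eqref{cocycle},
$$z_{\alpha\alpha',c+c'}(t)=z_{\alpha,c}(\alpha't)+\alpha^{-i}u_\alpha(\alpha't)\,z_{\alpha',c'}(t).$$
So $h_\beta$ defines $z_{\beta^n,n}-z_{2^m,0}=n\,e(2^mt)$, and $\R_{\an,h_\beta}$ is not o-minimal.

Nevertheless, in this case all curves \eqref{test} with $l<n$ are non-oscillatory. To see this, form the graph with edges $\kappa(P_j)\to2\kappa(P_j)$ of weight $0$ and $\kappa(P_j)\to\beta\kappa(P_j)$ of weight $1$. A simple cycle of total weight $b$ gives a relation $2^a\beta^b=1$ with $|b|\le l<n$, so $b=0$. Hence the function $\chi$ required by Lemma \ref{potential} exists.
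\end{proof}

\end{document}
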